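\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\F}{\mathcal F}
\newcommand{\br}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\inte}{\operatorname{int}}

\title[Bi-Lipschitz rigidity by a dimension count]
{Bi-Lipschitz rigidity of discrete subgroups by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

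\begin{abstract}
We give a short proof of the bi-Lipschitz rigidity theorem of Canary, Oh
and Zimmer for Zariski dense discrete subgroups of simple real algebraic
groups. A dimension count takes the place of Benoist's theorem on the
limit cone, and no highest weight theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $G_1$ and $G_2$ be connected simple real algebraic groups with trivial
center (see Remark \ref{center} for groups with center), and let
$$\rho:\Ga_1\to\Ga_2$$
be an isomorphism between Zariski dense discrete subgroups $\Ga_i<G_i$.
For lattices, the theorems of Mostow, Prasad and Margulis show that $\rho$
usually extends to the ambient groups. Other discrete subgroups may have
many deformations, and one looks for geometric conditions which force
$\rho$ to extend.

Canary, Oh and Zimmer \cite{COZ} found such a condition on the limit sets.
Fix parabolic subgroups $P_i<G_i$ and Riemannian metrics on
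$\F_i=G_i/P_i$. The limit set $\La_i$ is the unique $\Ga_i$-minimal subset
of $\F_i$ \cite{Ben}. In this article we give a simpler proof of their two
rigidity theorems \cite[Theorems 1.1 and 1.3]{COZ}, which generalize a
theorem of Tukia on M\"obius groups.

\begin{theorem}[Bi-Lipschitz rigidity theorem I]\label{one}
Let $f:\La_1\to\La_2$ be $\rho$-equivariant and bi-Lipschitz, and suppose
that $P_1$ and $P_2$ are maximal. Then $\rho$ is the restriction of a Lie
group isomorphism $\bar\rho:G_1\to G_2$, and $f$ is the restriction of a
$\bar\rho$-equivariant diffeomorphism $\F_1\to\F_2$.
\end{theorem}

For general parabolic subgroups, $f$ is recovered after passing to a
factor of $\F_2$.

\begin{theorem}[Bi-Lipschitz rigidity theorem II]\label{two}
Let $f:\La_1\to\La_2$ be $\rho$-equivariant and bi-Lipschitz. Then $\rho$
is the restriction of a Lie group isomorphism $\bar\rho:G_1\to G_2$.

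Furthermore, some parabolic subgroup $P_2'<G_2$ contains both $P_2$ and a
conjugate of $\bar\rho(P_1)$ and makes the diagram below commute. Here
$\pi$ is the projection $G_2/P_2\to G_2/P_2'$, and $\bar f$ is the smooth
submersion induced by $\bar\rho$.
\end{theorem}
$$\begin{tikzcd}
\La_1 \arrow[r,"f"] \arrow[d,hook] & \La_2 \arrow[d,"\pi"]\\
G_1/P_1 \arrow[r,"\bar f"'] & G_2/P_2'
\end{tikzcd}$$

\begin{Rmk}\label{center}
The center is not discussed in \cite{COZ}. If the $G_i$ have non-trivial
centers, our proof gives both theorems with $\bar\rho$ an isomorphism of
the adjoint groups satisfying $\bar\rho(\Ad\ga)=\Ad\rho(\ga)$. One cannot
ask for an extension to $G_1$ itself. Indeed, let $a,b$ freely generate a
Schottky subgroup of $\SL_2(\br)$ and put $\rho(a)=-a$, $\rho(b)=b$. The
identity map of the limit set is $\rho$-equivariant, but $\rho$ does not
extend, since automorphisms of $\SL_2(\br)$ preserve the trace.
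\end{Rmk}

\subsection*{On the proofs}
We keep the outer frame of \cite{COZ}: one compares the rates at which a
loxodromic element contracts two flag manifolds, and applies the result to
the graph of $\rho$ in $G_1\times G_2$ (see also \cite{DK}, \cite{KO} for
this use of the graph). In \cite{COZ}, the rates are computed from the
weights of the Tits representations, and an element with two different
rates is supplied by Benoist's theorem \cite{Ben} that the limit cone has
non-empty interior. We use neither tool.

First, a loxodromic element acts linearly in the usual coordinates on the
open Bruhat cell, so its rate can be read off directly: it is the value of
a simple root on its Jordan projection (Lemma \ref{rate}). Second, and
this is the main point, equality of the two rates is an \emph{algebraic}
constraint, because the difference of two simple roots is a character of
the split torus. The elements satisfying it therefore lie in a subvariety
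of dimension less than $\dim G$ (Lemma \ref{count}). Beyond the structure
theory of semisimple groups, we only need the fact that a Zariski dense
subgroup has a Zariski dense set of loxodromic elements. This fact
precedes Benoist's theorem and is an ingredient of its proof.

The closest precedent we know for the second step is the work of Cooper
and Delp \cite[Section 3]{CD}, who study the marked Hilbert length
spectrum by showing that pairs of proximal matrices of equal translation
length lie in a proper subvariety. Much stronger genericity properties of
loxodromic elements were obtained by Prasad and Rapinchuk \cite{PR} using
arithmetic methods.

Theorems \ref{one} and \ref{two} are proved in Sections \ref{sec:lox} and
\ref{sec:rigid}. Section \ref{sec:holder} is a supplement which they do
not depend on. There we recover the bi-H\"older version
\cite[Theorem 4.7]{COZ} from the same background.

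\section{Preliminaries}

We refer to \cite{Bo} and \cite{Kn} for the structure theory recalled
here. Let $G=\mathbf G(\br)^\circ$, where $\mathbf G$ is a connected
semisimple algebraic group over $\br$. As $G$ is irreducible in the
Zariski topology, a Zariski dense subgroup meets every finite intersection
of non-empty Zariski open subsets of $G$. A \emph{minimal} set for a group
action is a non-empty closed invariant set in which every orbit is dense.

Fix a minimal parabolic subgroup $P=MAN$. Here $A=\exp\fa$ is the identity
component of a maximal real split torus, $M$ is compact and commutes with
$A$, and $N$ is the unipotent radical. Let $N^-$ be the opposite unipotent
subgroup, $\fa^+$ the closed positive Weyl chamber, $\Phi^+$ the set of
positive roots and $\Pi$ the set of simple roots. Then
\begin{equation}\label{dec}
\fg=\fn^-\oplus\fm\oplus\fa\oplus\fn,\qquad
\fn=\bigoplus_{\beta\in\Phi^+}\fg_\beta,\quad
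\fn^-=\bigoplus_{\beta\in\Phi^+}\fg_{-\beta},
\end{equation}
and $N^-P$ is Zariski open in $G$. We give $\fg$ an $M$-invariant inner
product for which the root spaces are orthogonal.

Parabolic subgroups are always taken to be proper. Up to conjugacy they
are the standard ones $P_\theta\supset P$, indexed by the non-empty sets
$\theta\subset\Pi$. We have $P_\theta\subset P_\Theta$ when
$\Theta\subset\theta$, and $P_\theta$ is maximal exactly when $\theta$ is
a singleton. Let $\Phi_\theta^+$ be the set of positive roots whose
expansion in simple roots involves an element of $\theta$, and put
$\fn_\theta^-=\bigoplus_{\beta\in\Phi_\theta^+}\fg_{-\beta}$. The flag
manifold $\F_\theta=G/P_\theta$ is compact, and
\begin{equation}\label{chart}
\fn^-_\theta\to\F_\theta,\qquad X\mapsto \exp(X)P_\theta
\end{equation}
is an isomorphism of real algebraic varieties onto a Zariski open subset,
the open Bruhat cell. We write $d$ for a Riemannian distance on any flag
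manifold.

An element $g\in G$ is \emph{loxodromic} if
\begin{equation}\label{loxo}
g=h\,am\,h^{-1}\quad\text{with } h\in G,\ a\in\exp(\inte\fa^+),\ m\in M.
\end{equation}
Its Jordan projection $\la(g)=\log a$ depends only on $g$.

\begin{theorem}[{\cite{BL}, \cite{Pr}; see \cite[Theorem 6.36]{BQ}}]
\label{dense}
The loxodromic elements of a Zariski dense subgroup of $G$ form a Zariski
dense subset of $G$.
\end{theorem}

\section{Contraction rates of loxodromic elements and a dimension count}
\label{sec:lox}

For a loxodromic element $g$ and a non-empty $\theta\subset\Pi$, set
$$\ell_\theta(g)=\min_{\alpha\in\theta}\alpha(\la(g))>0.$$
We write $s_n\asymp t_n$ if $s_n/t_n$ stays between two positive constants
for large $n$.

\begin{lem}\label{rate}
Let $g=hamh^{-1}$ be as in \eqref{loxo}. There is a non-empty Zariski open
set $U_\theta\subset\F_\theta$ such that
$$d(g^n\xi,hP_\theta)\asymp e^{-n\ell_\theta(g)}
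\quad\text{for each }\xi\in U_\theta.$$
\end{lem}

\begin{proof}
Use the chart $X\mapsto h\exp(X)P_\theta$ given by \eqref{chart}, and
write $X=\sum X_\beta$ with $X_\beta\in\fg_{-\beta}$. Since
$am\in P_\theta$, the element $g$ acts in this chart as the linear map
$\Ad(am)$, and
$$\|\Ad(am)^nX\|^2
=\sum_{\beta\in\Phi_\theta^+}e^{-2n\beta(\la(g))}\|X_\beta\|^2 .$$
Every $\beta\in\Phi_\theta^+$ satisfies $\beta(\la(g))\ge\ell_\theta(g)$,
and equality holds for some $\beta\in\theta$. As the chart is bi-Lipschitz
near $0$, we may take $U_\theta$ to be the image of
$\{X: X_\alpha\ne0\text{ for all }\alpha\in\theta\}$.
\end{proof}

\begin{lem}\label{count}
Let $\Ga<G$ be Zariski dense, and let $\Psi\subset\fa^*$ be a finite set
of non-zero integral combinations of roots. Then there is a loxodromic
$g\in\Ga$ with $\psi(\la(g))\ne0$ for all $\psi\in\Psi$.
\end{lem}

\begin{proof}
Each $\psi\in\Psi$ is the differential of a non-trivial algebraic
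character of the split torus. Hence the Zariski closure $T$ of
$\bigcup_{\psi\in\Psi}\exp(\ker\psi)$ has dimension less than $\dim\fa$.

Since $G/P$ is compact, finitely many translates $k_jN^-P$ cover $G$.
Conjugation by $MA$ fixes $A$ pointwise and preserves $M$, so in
\eqref{loxo} we can always take $h\in k_jN^-N$ for some $j$. Thus every
loxodromic element with $\la(g)\in\bigcup_{\psi\in\Psi}\ker\psi$ is in the
image of one of the regular maps
$$N^-\times N\times T\times M\to \mathbf G,\qquad
(u,v,a,m)\mapsto (k_juv)\,am\,(k_juv)^{-1}.$$
By \eqref{dec}, the domain is an algebraic set of dimension less than
$\dim G$. So the union of these finitely many images is not Zariski dense,
and by Theorem \ref{dense} it misses some loxodromic element of $\Ga$.
\end{proof}

\section{Bi-Lipschitz rigidity}\label{sec:rigid}

We first treat one group acting on two flag manifolds.

\begin{prop}\label{key}
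Let $\Ga<G$ be Zariski dense, let $\theta_1,\theta_2\subset\Pi$ be
non-empty, and let $\La\subset\F_{\theta_1}$ be $\Ga$-minimal. Suppose
that $f:\La\to\F_{\theta_2}$ is a $\Ga$-equivariant bi-Lipschitz
embedding. Then $\Theta=\theta_1\cap\theta_2$ is non-empty, and
$\pi_2\circ f=\pi_1$ on $\La$, where $\pi_i:\F_{\theta_i}\to\F_\Theta$ are
the projections.
\end{prop}

\begin{proof}
By Lemma \ref{count}, there is a loxodromic $g=hamh^{-1}\in\Ga$ for which
the numbers $\alpha(\la(g))$, $\alpha\in\Pi$, are pairwise distinct. Put
$y_i=hP_{\theta_i}$, and let $U_{\theta_i}$ be given by Lemma \ref{rate}.

Pick $\xi_0\in\La$. The conditions $x\xi_0\in U_{\theta_1}$ and
$xf(\xi_0)\in U_{\theta_2}$ each define a non-empty Zariski open set of
elements $x\in G$, so some $x\in\Ga$ satisfies both. Then $\xi=x\xi_0$
lies in $\La\cap U_{\theta_1}$ and $f(\xi)\in U_{\theta_2}$. It follows
that $y_1=\lim g^n\xi$ belongs to $\La$ and that
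$f(y_1)=\lim g^nf(\xi)=y_2$. Therefore
\begin{equation}\label{compare}
e^{-n\ell_{\theta_2}(g)}\asymp d\big(f(g^n\xi),f(y_1)\big)
\asymp d(g^n\xi,y_1)\asymp e^{-n\ell_{\theta_1}(g)} .
\end{equation}
Hence $\ell_{\theta_1}(g)=\ell_{\theta_2}(g)$. By the choice of $g$, these
two minima are attained at the same root, which lies in $\Theta$.

Finally, $\pi_2\circ f$ and $\pi_1$ are continuous and equivariant, and
both send $y_1$ to $hP_\Theta$. So they agree on
$\overline{\Ga y_1}=\La$.
\end{proof}

In the rest of this section, $G_1$ and $G_2$ are simple with trivial
center, and $\Ga<G_1\times G_2$ is any subgroup whose projections
$\Ga_i<G_i$ are Zariski dense. We recall the standard form of Goursat's
lemma for this setting (cf.\ \cite{DK}).

\begin{lem}\label{goursat}
If $\Ga$ is not Zariski dense in $G_1\times G_2$, then it is contained in
the graph of a Lie group isomorphism $\bar\rho:G_1\to G_2$.
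\end{lem}

\begin{proof}
Let $\fh\subsetneq\fg_1\oplus\fg_2$ be the Lie algebra of the Zariski
closure $H$ of $\Ga$. Both $\fh\cap\fg_i$ and the projection of $\fh$ to
$\fg_i$ are $\Ad(\Ga_i)$-invariant, hence ideals of $\fg_i$. The
projection is non-zero, because $H$ has finitely many components and
$\Ga_i$ is infinite. So $\fh$ surjects onto both factors and, being
proper, contains neither. Thus $\fh\cap\fg_i=0$ for $i=1,2$, and $\fh$ is
the graph of an isomorphism $\varphi:\fg_1\to\fg_2$. Its invariance under
$(\ga_1,\ga_2)\in\Ga$ says that
$\Ad(\ga_2)=\varphi\Ad(\ga_1)\varphi^{-1}$. Since $\Ad$ identifies $G_i$
with $\operatorname{Aut}(\fg_i)^\circ$, conjugation by $\varphi$ is the
required $\bar\rho$.
\end{proof}

\subsection*{Proof of Theorems \ref{one} and \ref{two}}
Let $\Ga=\{(\ga,\rho(\ga)):\ga\in\Ga_1\}$. Choose the root data of $G_i$
so that $P_i=P_{\theta_i}$ is standard. Then $\F_1$ and $\F_2$ are flag
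manifolds of $G_1\times G_2$ attached to disjoint sets of simple roots,
$\La_1$ is $\Ga$-minimal, and $f$ is $\Ga$-equivariant. By Proposition
\ref{key}, $\Ga$ is not Zariski dense, and Lemma \ref{goursat} provides
the extension $\bar\rho$.

Parabolic subgroups are the normalizers of parabolic subalgebras, so
$\bar\rho(P_1)$ is parabolic. Write $\bar\rho(P_1)=cP_{\theta_0}c^{-1}$
with $c\in G_2$. The map
$$D:G_1/P_1\to G_2/P_{\theta_0},\qquad
xP_1\mapsto\bar\rho(x)cP_{\theta_0}$$
is a $\bar\rho$-equivariant diffeomorphism. Apply Proposition \ref{key} to
$\Ga_2<G_2$ and the map $f\circ D^{-1}$ on the $\Ga_2$-minimal set
$D(\La_1)$. We find that $\Theta=\theta_0\cap\theta_2$ is non-empty and
that $\pi\circ f=\bar f$ on $\La_1$, where $P_2'=P_\Theta$ and $\bar f$ is
$D$ followed by the projection to $G_2/P_2'$. This is Theorem \ref{two}.

If $P_1$ and $P_2$ are maximal, then $\theta_0$ and $\theta_2$ are
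singletons, so both equal $\Theta$ and $f=D|_{\La_1}$. This is Theorem
\ref{one}. \qed

\begin{Rmk}
\begin{enumerate}
\item The proof uses neither discreteness nor the fact that $\Ga$ is a
graph. For groups with center, it applies verbatim to the subgroup
$\{(\Ad\ga,\Ad\rho(\ga)):\ga\in\Ga_1\}$ of $\Ad G_1\times\Ad G_2$, since
the centers act trivially on the flag manifolds. This gives the assertion
in Remark \ref{center}.
\item Proposition \ref{key} contains \cite[Proposition 1.7]{COZ}, from
which the theorem on slim limit sets \cite[Theorem 1.5]{COZ} is deduced
there.
\end{enumerate}
\end{Rmk}

\section{Bi-H\"older maps}\label{sec:holder}

For $\kappa>0$, call $f$ \emph{$\kappa$-bi-H\"older} if
$d(f(\xi),f(\eta))/d(\xi,\eta)^\kappa$ is bounded above and below by
positive constants over all $\xi\neq\eta$.

\begin{theorem}\label{holder}
Proposition \ref{key} and Theorems \ref{one} and \ref{two} hold for
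$\kappa$-bi-H\"older maps, for every $\kappa>0$.
\end{theorem}

For rational $\kappa$, Lemma \ref{count} is all we need. For irrational
$\kappa$ we need it for real linear forms, where it is a consequence of
Benoist's theorem \cite{Ben}. We give a direct proof in Bruhat
coordinates. The idea of isolating a small non-zero term in an asymptotic
expansion comes from Quint \cite{Qu} and Benoist--Quint \cite{BQ}, and a
similar Lie bracket computation is used by Oh and Sarkar \cite{OS}.

\begin{lem}\label{real}
Lemma \ref{count} holds for every finite set $\Psi\subset\fa^*-\{0\}$.
\end{lem}

\begin{proof}
After conjugating $\Ga$, we may assume by Theorem \ref{dense} that it
contains $g=am$ with $Z=\log a\in\inte\fa^+$ and $m\in M$. On
$\Omega=N^-MAN$, define regular maps $u:\Omega\to N^-$, $v:\Omega\to N$
and a real analytic map $b:\Omega\to\fa$ by
$h\in u(h)\,M\exp(b(h))\,v(h)$. Then
\begin{equation}\label{add}
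b(xhy)=b(x)+b(h)+b(y)\quad\text{for }x\in N^-MA,\ y\in MAN.
\end{equation}

\noindent{\bf Claim:} Some $h_0\in\Ga\cap\Omega$ satisfies
$\psi(b(h_0))\ne0$ for all $\psi\in\Psi$.

\smallskip
For $h\in\Omega$ and small $X\in\fn^-$, put
$$F_{\psi,h}(X)=\psi\big(b(h\exp X)-b(h)\big)
=\psi\big(b(\exp(\Ad(v(h))X))\big).$$
Its differential at $0$ is $X\mapsto\psi(\operatorname{pr}(\Ad(v(h))X))$,
where $\operatorname{pr}:\fg\to\fa$ is the projection given by
\eqref{dec}. The set of $h$ for which this differential is non-zero is
Zariski open. It is also non-empty. Indeed, $\psi$ is non-zero on some
simple coroot, which can be written as $[Y,X]$ with $Y\in\fg_\alpha$ and
$X\in\fg_{-\alpha}$, and $\operatorname{pr}(\Ad(\exp Y)X)=[Y,X]$. So we
can fix $h\in\Ga\cap\Omega$ such that no $F_{\psi,h}$ vanishes identically
near $0$.

Give the linear coordinates on $\fg_{-\beta}$ the weight $\beta(Z)>0$. Let
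$w_\psi>0$ be the lowest weight in the Taylor series of $F_{\psi,h}$ at
$0$, and let the polynomial $Q_\psi\ne0$ be the sum of the terms of that
weight. Then $e^{nw_\psi}F_{\psi,h}\circ\Ad(a^n)\to Q_\psi$ uniformly on
compact subsets of $\fn^-$. By Zariski density, there is
$h'\in\Ga\cap\Omega$ such that $X=\log u(h')$ satisfies $Q_\psi(X)\ne0$
for all $\psi\in\Psi$. Let $n\to\infty$ along a sequence with $m^n\to e$.
Since
$$hg^nh'=h\exp(\Ad(g^n)X)\cdot g^nu(h')^{-1}h'$$
and $g^nu(h')^{-1}h'\in MAN$, this element lies in $\Omega$ for large $n$,
and \eqref{add} gives
$$\psi(b(hg^nh'))
=\psi\big(nZ+b(h)+b(h')\big)+e^{-nw_\psi}\big(Q_\psi(X)+o(1)\big).$$
The first term is affine in $n$, so it is either identically zero or
eventually bounded away from zero. The second term tends to zero and is
eventually non-zero. Thus $h_0=hg^nh'$ proves the claim for large $n$ in
our sequence.

\smallskip
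We now show that $g^nh_0$ is the required element for large $n$. Take a
closed ball $B\subset\fn^-$ about $0$ with $h_0\exp B\subset\Omega$. The
maps $X\mapsto\Ad(g^n)\log u(h_0\exp X)$ tend to $0$ uniformly on $B$, so
for large $n$ Brouwer's theorem gives them fixed points $X_n\to0$. The
fixed point equation shows that
$$\exp(-X_n)\,g^nh_0\exp(X_n)=l_nv_n
\quad\text{with } l_n\in M\exp Z_n,\ v_n\in N,$$
where $Z_n=nZ+b(h_0\exp X_n)$. For large $n$ we have $Z_n\in\inte\fa^+$,
so $x\mapsto v_n^{-1}l_n^{-1}xl_n$ is a strict contraction of $N$ in its
left-invariant metric. Its fixed point $x$ satisfies
$l_nv_n=xl_nx^{-1}$. Hence $g^nh_0$ is loxodromic, and
$$\psi(\la(g^nh_0))=\psi(Z_n)=n\psi(Z)+\psi(b(h_0))+o(1).$$
By the claim, this is non-zero for all $\psi\in\Psi$ and all large $n$.
\end{proof}

\subsection*{Proof of Theorem \ref{holder}}
Run the proof of Proposition \ref{key} with an arbitrary loxodromic
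$g\in\Ga$. We still get $f(y_1)=y_2$, and \eqref{compare} now gives
$\ell_{\theta_2}(g)=\kappa\,\ell_{\theta_1}(g)$. So $\la(g)$ is always
annihilated by one of the forms $\kappa\alpha_1-\alpha_2$ with
$\alpha_i\in\theta_i$. By Lemma \ref{real} (or Lemma \ref{count}, if
$\kappa$ is rational), one of these forms is zero. As the simple roots are
linearly independent, $\kappa=1$. Thus $f$ is bi-Lipschitz and Proposition
\ref{key} applies. The deduction of Theorems \ref{one} and \ref{two} from
the proposition is unchanged. \qed

\end{document}
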